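\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbU}{\mathbb{U}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\imag}{Im}

\begin{document}

\title[Truncations of circular ensembles]{Eigenvalues of truncated circular ensembles by a direct change of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

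\begin{abstract}
We give a short proof of the Killip--Kozhan formula for the joint law of the eigenvalues of a matrix from one of Dyson's circular ensembles with a row and a column deleted. The formula is read off from the spectral measure by a direct change of variables, without CMV matrices or orthogonal polynomials.

The computation is the same for every $\beta>0$.
\end{abstract}

\maketitle

\section{Introduction}\label{sIntro}

This paper concerns the eigenvalues of a random unitary matrix from which one row and the matching column have been deleted. We call the resulting matrix the \emph{truncation}. The ensembles in question are the three introduced by Dyson~\cite{Dyson}, together with their extension to all $\beta>0$ by Killip--Nenciu~\cite{KN}.

\begin{definition}\label{defDyson}
Let $N\ge1$.
\begin{itemize}
\item[(COE)] $COE(N)$ is the law of $W^TW$, where $W$ is Haar distributed in $\bbU(N)$.
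\item[(CUE)] $CUE(N)$ is the Haar measure on $\bbU(N)$.
\item[(CSE)] $CSE(N)$ is the law of $Z^TW^TZW$, where $W$ is Haar distributed in $\bbU(2N)$ and $Z=I_N\otimes\left[\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right]$. We view this matrix as an $N\times N$ array of $2\times2$ blocks, and its rows and columns are deleted blockwise.
\end{itemize}
These ensembles are assigned the indices $\beta=1,2,4$, respectively.
\end{definition}

Let $\Delta(\lambda)=\prod_{j<k}(\lambda_k-\lambda_j)$. The eigenvalues $\lambda_j=e^{i\theta_j}$ of these ensembles, listed in random order, have the joint law
\begin{equation}\label{dyson}
\frac{\Gamma(1+\beta/2)^N}{\Gamma(1+N\beta/2)}\,|\Delta(\lambda)|^\beta\prod_j\frac{d\theta_j}{2\pi}.
\end{equation}
For $CSE$ each eigenvalue is double and is listed once. The formula is Dyson's~\cite{Dyson}; the constant was established for all $\beta$ by Gunson~\cite{Gunson} and Wilson~\cite{Wilson}.

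Truncation moves the eigenvalues into the open unit disk $\bbD$, where they model the resonances of an open quantum system; see the review~\cite{FyoSom}. Their joint law was found for $CUE$ by \.Zyczkowski--Sommers~\cite{ZS} (see also Forrester--Krishnapur~\cite{ForKri}), and in general by Killip--Kozhan~\cite{KK}. Scaling limits of this law have since been obtained by Li--Valk\'o~\cite{LV} and Li--Liu--Najnudel~\cite{LLN}. Our aim is a simpler proof of the general result.

\begin{theorem}[Killip--Kozhan]\label{thmMain}
Let $n\ge1$, and let $U$ be drawn from $COE(n+1)$, $CUE(n+1)$, or $CSE(n+1)$. The eigenvalues of its truncation, listed in random order, have the joint law
\begin{equation}\label{main}
\frac{\beta^n}{(2\pi)^n}\prod_{j,k=1}^n(1-z_j\bar z_k)^{\frac\beta2-1}\prod_{j<k}|z_k-z_j|^2\,d^2z_1\cdots d^2z_n
\end{equation}
on $\bbD^n$, with $\beta=1,2,4$, respectively. For $CSE$ each eigenvalue is double and is listed once.

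For every $0<\beta<\infty$, the same formula holds for the circular $\beta$-ensemble of size $n+1$ with its first row and column deleted.
\end{theorem}

The proof in~\cite{KK} starts from the spectral measure of $U$. It passes to a CMV matrix with independent Verblunsky coefficients by means of~\cite{KN}, and identifies the truncation with a second CMV matrix whose coefficients are reversed. It then computes a Jacobian by iterating the Szeg\H{o} recurrence, and expresses the result through the eigenvalues using the Christoffel--Darboux formula and Cauchy's determinant.

We start from the same spectral measure and omit all of these steps. If $Q$ and $P$ are the characteristic polynomials of a unitary matrix and of its truncation, then
\[
Q=zP+cP^*,\qquad |c|=1,
\]
where $P^*$ is the reversed polynomial. We use $(P,c)$ as coordinates on the set of spectral measures. The displayed identity gives the range of these coordinates, their Jacobian, and the double product in~\eqref{main}, each in a few lines.

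The plan of passing directly from the spectral measure to the new eigenvalues comes from the Hermitian setting. The law of the eigenvalues of a rank one non-Hermitian perturbation of a Gaussian ensemble was studied in~\cite{Ullah,SokZel,StoSeb}, and Kozhan~\cite{Kozhan} derived it for all $\beta$ from a Jacobian and a resultant identity. That paper is the closest to ours in method: Lemmas~\ref{lemJac} and~\ref{lemRes} are circular counterparts of its two computations. Forrester--Rains~\cite{ForRai} used wedge products and resultants on the circle to obtain the Jacobian between Verblunsky coefficients and spectral measures. The displayed identity and the bijection in Lemma~\ref{lemBij} are classical in the theories of paraorthogonal polynomials~\cite{Simon} and Clark measures~\cite{Clark}; we include their proofs. What we add is the observation that, in the coordinates $(P,c)$, the direct method gives Theorem~\ref{thmMain}.

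Section~\ref{sSpectral} reduces the theorem to a statement about one random polynomial, and Section~\ref{sEigen} proves that statement. This completes the proof. Section~\ref{sVerb} is a supplement, which treats the formulation of the result in terms of Verblunsky coefficients. The orthogonal and compact symplectic groups, which are also studied in~\cite{KK}, are not considered here.

\section{Spectral Measures of Circular Ensembles}\label{sSpectral}

Throughout, $s=\beta/2$, and the rows and columns of $U$ are numbered $0,\ldots,n$. Let $X$ be the set of pairs $(\theta,w)$ with
\[
0\le\theta_0<\cdots<\theta_n<2\pi,\qquad w_0,\ldots,w_n>0,\qquad w_0+\cdots+w_n=1.
\]
We write $\lambda_j=e^{i\theta_j}$ and $d\theta\,dw=d\theta_0\cdots d\theta_n\,dw_1\cdots dw_n$. Give the angles the law~\eqref{dyson} with $N=n+1$, and put them in increasing order. Independently, give $w$ the Dirichlet density $\Gamma((n+1)s)\Gamma(s)^{-n-1}\prod_j w_j^{s-1}$. Since $\Gamma(1+x)=x\Gamma(x)$, the resulting probability measure on $X$ is
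\begin{equation}\label{spec}
\frac{n!\,s^n}{(2\pi)^{n+1}}\,|\Delta(\lambda)|^{2s}\prod_{j=0}^n w_j^{s-1}\,d\theta\,dw.
\end{equation}
To each point of $X$ we attach the monic polynomials
\begin{equation}\label{PQ}
Q(z)=\prod_{j=0}^n(z-\lambda_j),\qquad Q_j(z)=\frac{Q(z)}{z-\lambda_j},\qquad P(z)=\sum_{j=0}^n w_jQ_j(z).
\end{equation}

\begin{proposition}\label{propSpec}
Let $(\theta,w)$ have the law~\eqref{spec}. For each ensemble in Theorem~\ref{thmMain}, the characteristic polynomial of the truncation $T$ is distributed as $P$, or as $P^2$ in the case of $CSE$.
\end{proposition}

\begin{proof}
If a unitary matrix $U$ has eigenvalues $\lambda_j$ and spectral measure $\sum_j w_j\delta_{\lambda_j}$ at the first basis vector, then Cramer's rule gives
\begin{equation}\label{cramer}
\frac{\det(z-T)}{\det(z-U)}=\bigl[(z-U)^{-1}\bigr]_{00}=\sum_{j=0}^n\frac{w_j}{z-\lambda_j}=\frac{P(z)}{Q(z)}.
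\end{equation}
The circular $\beta$-ensemble was constructed so that its spectral measure has the law~\eqref{spec}; see \cite[Prop.~4.2]{KN}. This settles that case. (Section~\ref{sVerb} shows how to dispense with this citation.)

For Dyson's ensembles we use the standard invariance argument, as in \cite[Prop.~3.1]{KK}. Let $\bbF=\bbR,\bbC,\bbH$ for $\beta=1,2,4$, and let $K$ be the group of unitary matrices of size $n+1$ over $\bbF$. Here a quaternion is a block $v=\left[\begin{smallmatrix}a&-\bar b\\ b&\bar a\end{smallmatrix}\right]$, so that $v^\dagger v=|v|^2I_2$. The law of $U$ is invariant under conjugation by $K$; in particular, it does not matter which row and column we delete. Moreover, $U=V^\dagger DV$ with $V\in K$ and $D=\diag(\lambda_0,\ldots,\lambda_n)$, where for $CSE$ the entry $\lambda_j$ stands for $\lambda_jI_2$; see~\cite{Dyson}.

Conjugating by an independent Haar element of $K$, we may assume that $V$ is Haar distributed and independent of $D$. Its first column $(v_0,\ldots,v_n)$ is then uniform on the unit sphere of $\bbF^{n+1}=\bbR^{\beta(n+1)}$. So the weights $w_j=|v_j|^2$ are distributed as independent $\chi^2_\beta$ variables divided by their sum, which is the Dirichlet law above. Hence $(\theta,w)$ has the law~\eqref{spec}.

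For $COE$ and $CUE$ we conclude by~\eqref{cramer}. For $CSE$, the corner block of $(z-U)^{-1}$ is $\sum_j v_j^\dagger v_j/(z-\lambda_j)=(P/Q)I_2$. By Jacobi's identity for complementary minors, its determinant equals $\det(z-T)/\det(z-U)$. As $\det(z-U)=Q^2$, we get $\det(z-T)=P^2$.
\end{proof}

\section{Eigenvalue Distribution of the Truncations}\label{sEigen}

Let $S_n$ be the set of monic polynomials
\[
P(z)=z^n+p_{n-1}z^{n-1}+\cdots+p_0=\prod_{k=1}^n(z-z_k)
\]
with all zeros in $\bbD$, and let $dP=d^2p_0\cdots d^2p_{n-1}$. We put
\[
P^*(z)=z^n\overline{P(1/\bar z)}=\prod_{k=1}^n(1-\bar z_kz),\qquad R(P)=\prod_{k=1}^n|P^*(z_k)|=\prod_{j,k=1}^n(1-z_j\bar z_k).
\]
The last equality holds because the $(j,k)$ and $(k,j)$ factors are complex conjugates and the diagonal factors are positive.

Now let $P$ and $Q$ be as in~\eqref{PQ}, and set $c=e^{i\phi}=Q(0)=\prod_j(-\lambda_j)$. Then
\[
cQ_j^*(z)=c\prod_{k\ne j}(1-\bar\lambda_kz)=-\lambda_jQ_j(z),
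\]
so $zQ_j+cQ_j^*=Q$ for each $j$. Averaging with the weights $w_j$ gives the basic identity
\begin{equation}\label{basic}
Q=zP+cP^*.
\end{equation}
Evaluating $P$ at $\lambda_j$, we also have
\begin{equation}\label{residue}
P(\lambda_j)=w_jQ'(\lambda_j).
\end{equation}
We draw three consequences from these identities and then prove the theorem.

\begin{lemma}\label{lemBij}
The map $(\theta,w)\mapsto(P,c)$ is a bijection from $X$ onto $S_n\times\partial\bbD$.
\end{lemma}

\begin{proof}
If $|z|\ge1$ and $z\neq\lambda_j$, then $\real\frac{z}{z-\lambda_j}\ge\frac12$. Thus $\real(zP/Q)\ge\frac12$ at all points with $|z|\ge1$ other than the $\lambda_j$, while $P(\lambda_j)\ne0$ by~\eqref{residue}. Hence $P\in S_n$. The map is injective, since~\eqref{basic} recovers the $\lambda_j$ and~\eqref{residue} recovers the $w_j$.

Conversely, given $(P,c)\in S_n\times\partial\bbD$, define $Q$ by~\eqref{basic}, so that $Q(0)=c$. The Blaschke product $B=zP/P^*$ winds $\partial\bbD$ around itself $n+1$ times. Therefore $Q=(B+c)P^*$ has $n+1$ distinct zeros $\lambda_j$ on $\partial\bbD$. At these points,
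\[
\frac{Q'(\lambda_j)}{P(\lambda_j)}=\frac{\lambda_jB'(\lambda_j)}{B(\lambda_j)}=1+\sum_{k=1}^n\frac{1-|z_k|^2}{|\lambda_j-z_k|^2}>0.
\]
So~\eqref{residue} defines positive numbers $w_j$. Lagrange interpolation gives $P=\sum_jw_jQ_j$, and comparing leading coefficients gives $\sum_jw_j=1$.
\end{proof}

\begin{lemma}\label{lemJac}
Under this bijection, $|\Delta(\lambda)|^2\,d\theta\,dw=2^n\,dP\,d\phi$.
\end{lemma}

\begin{proof}
Write $Q=z^{n+1}+q_nz^n+\cdots+q_0$. We compute the complex-valued form of top degree
\[
\omega=dq_0\wedge\cdots\wedge dq_n\wedge dp_0\wedge\cdots\wedge dp_{n-1}
\]
in both sets of coordinates.

By~\eqref{basic}, $q_0=c$ and $q_k=p_{k-1}+c\,\bar p_{n-k}$ for $1\le k\le n$. Since $dc$ and all the $dp_k$ are factors of $\omega$, we may replace $dq_k$ by $c\,d\bar p_{n-k}$ for $k\ge1$. Thus
\[
\omega=\pm c^n\,dc\wedge\bigwedge_{k=0}^{n-1}(d\bar p_k\wedge dp_k).
\]
As $d\bar p\wedge dp=2i\,d\real p\wedge d\imag p$, this gives $|\omega|=2^n\,dP\,d\phi$.

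Next, let $M$ be the square matrix whose $j$-th column lists the coefficients of $Q_j$. Multiplying $M$ on the left by the Vandermonde matrix $[\lambda_i^k]$ gives the diagonal matrix $[Q_j(\lambda_i)]$, whose determinant is $\pm\Delta(\lambda)^2$. Hence $\det M=\pm\Delta(\lambda)$. Since $\partial Q/\partial\lambda_j=-Q_j$,
\begin{equation}\label{roots}
dq_0\wedge\cdots\wedge dq_n=\pm\Delta(\lambda)\,d\lambda_0\wedge\cdots\wedge d\lambda_n.
\end{equation}
In the remaining factors of $\omega$ we may therefore hold $\lambda$ fixed. Now
\[
P=Q_0+\sum_{j=1}^nw_j(Q_j-Q_0).
\]
The coefficients of $Q_1-Q_0,\ldots,Q_n-Q_0$ form an $n\times n$ matrix with determinant $\pm\det M$: subtract the zeroth column of $M$ from the others and expand along the row of leading coefficients. Consequently,
\[
\omega=\pm\Delta(\lambda)^2\,d\lambda_0\wedge\cdots\wedge d\lambda_n\wedge dw_1\wedge\cdots\wedge dw_n,
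\]
and $|\omega|=|\Delta(\lambda)|^2\,d\theta\,dw$.
\end{proof}

\begin{lemma}\label{lemRes}
Under the same bijection, $|\Delta(\lambda)|^2\prod_{j=0}^nw_j=R(P)$.
\end{lemma}

\begin{proof}
Using~\eqref{residue} in the first step and~\eqref{basic} in the last,
\[
|\Delta(\lambda)|^2\prod_jw_j=\prod_j|P(\lambda_j)|=\prod_{j,k}|\lambda_j-z_k|=\prod_k|Q(z_k)|=\prod_k|P^*(z_k)|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmMain}]
By the three lemmas, the measure~\eqref{spec} is
\[
\frac{n!\,s^n}{(2\pi)^{n+1}}\Bigl(|\Delta(\lambda)|^2\prod_jw_j\Bigr)^{s-1}|\Delta(\lambda)|^2\,d\theta\,dw
=n!\Bigl(\frac s\pi\Bigr)^nR(P)^{s-1}\,dP\,\frac{d\phi}{2\pi}
\]
on $S_n\times\partial\bbD$. Hence $P$ has the law
\begin{equation}\label{nu}
\nu_n=n!\Bigl(\frac s\pi\Bigr)^nR(P)^{s-1}\,dP.
\end{equation}
The map $\bbD^n\to S_n$ from zeros to coefficients is holomorphic, and it is $n!$-to-one off a null set. By the computation in~\eqref{roots}, its real Jacobian is $|\Delta(z_1,\ldots,z_n)|^2$. So the zeros of $P$, in random order, have the law~\eqref{main}. Proposition~\ref{propSpec} finishes the proof.
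\end{proof}

\begin{remarks}
1. The proof also shows that $c$ is uniform on $\partial\bbD$ and independent of the eigenvalues of the truncation.

2. The parameter $\beta$ plays no part in the three lemmas. It enters only through the power of $R(P)$.
\end{remarks}

\section{Verblunsky Coefficients}\label{sVerb}

Nothing in this section is needed for the proof above. For general $\beta$, however, the result is stated in \cite[Thm.~6.1]{KK} in terms of Verblunsky coefficients, and we check that form here without using~\cite{KN} or~\eqref{dyson}.

For $k\ge1$, let $\sigma_k$ be the probability measure $\frac{ks}{\pi}(1-|a|^2)^{ks-1}d^2a$ on $\bbD$, and let $\sigma_0$ be uniform on $\partial\bbD$. The circular $\beta$-ensemble of size $n+1$ is the CMV matrix
\[
\calC(\alpha_0,\ldots,\alpha_n)=\calL\calM,\qquad \calL=\diag(\Xi_0,\Xi_2,\ldots),\quad\calM=\diag(1,\Xi_1,\Xi_3,\ldots),
\]
with independent $\alpha_k\sim\sigma_{n-k}$. Here $\Xi_k=\left[\begin{smallmatrix}\bar\alpha_k&\rho_k\\ \rho_k&-\alpha_k\end{smallmatrix}\right]$ and $\rho_k=\sqrt{1-|\alpha_k|^2}$ for $k<n$, while $\Xi_n=[\bar\alpha_n]$.

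The next lemma is the analogue of Section~\ref{sEigen} with $c$ moved into the disk. Its Jacobian is the one in \cite[Lemma~6.2]{KK}, and its resultant recursion appears in~\cite{ForRai}. We let $\nu_0$ be the unit mass at the polynomial $1$.

\begin{lemma}\label{lemStep}
The map $(P,a)\mapsto F=zP+aP^*$ carries $\nu_{n-1}\times\sigma_n$ to $\nu_n$.
\end{lemma}

\begin{proof}
We have $a=F(0)$ and $F^*=P^*+\bar azP$, and the defining relation is equivalent to $F-aF^*=(1-|a|^2)zP$. Since $|P^*|=|P|$ and $|F^*|=|F|$ on $\partial\bbD$, Rouch\'e's theorem shows that the map is a bijection $S_{n-1}\times\bbD\to S_n$.

For fixed $a$, the other $n-1$ free coefficients of $F$ are obtained from those of $P$ by applying $I+|a|J$, where $J$ is a conjugate-linear involution of $\bbC^{n-1}$. Multiplication by $i$ exchanges the $\pm1$ eigenspaces of $J$, so each has real dimension $n-1$. Hence $dF=(1-|a|^2)^{n-1}\,dP\,d^2a$.

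At the zeros $\zeta_j$ of $F$ we have $F^*=(1-|a|^2)P^*$, and at the zeros $z_k$ of $P$ we have $F^*=P^*$. Therefore
\[
\frac{R(F)}{(1-|a|^2)^n}=\prod_j|P^*(\zeta_j)|=\prod_{j,k}|1-\bar z_k\zeta_j|=\prod_k|F^*(z_k)|=R(P).
\]
Substituting these two formulas into~\eqref{nu} proves the lemma.
\end{proof}

\begin{proposition}
Let $0<\beta<\infty$. Each of the following polynomials has the law $\nu_n$, so its zeros are distributed according to~\eqref{main}:
\begin{itemize}
\item[(a)] the polynomial $\Phi_n$ defined by $\Phi_0=1$ and $\Phi_{k+1}=z\Phi_k-\bar\alpha_k\Phi_k^*$, with independent $\alpha_k\sim\sigma_{k+1}$;
\item[(b)] the characteristic polynomial of the truncated circular $\beta$-ensemble of size $n+1$.
\end{itemize}
\end{proposition}

\begin{proof}
Part (a) follows from Lemma~\ref{lemStep} by induction.

For (b), the truncation of $\calC(\alpha_0,\ldots,\alpha_n)$ is
\[
\diag(-\alpha_0,\Xi_2,\ldots)\diag(\Xi_1,\Xi_3,\ldots)=\diag(-\alpha_0,1,\ldots,1)\,\calC(\alpha_1,\ldots,\alpha_n)^T.
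\]
Let $Q$ and $P$ be the characteristic polynomials of $\calC(\alpha_1,\ldots,\alpha_n)$ and of its truncation. They satisfy~\eqref{basic}, because the derivations of~\eqref{cramer} and~\eqref{basic} apply to every unitary matrix. By linearity of the determinant in the first row, the displayed matrix has characteristic polynomial
\[
(1+\alpha_0)zP-\alpha_0Q=zP-\alpha_0cP^*.
\]
Since $\alpha_0$ is rotation invariant and independent of $(P,c)$, the variable $-\alpha_0c$ has the law $\sigma_n$ and is independent of $P$. Induction and Lemma~\ref{lemStep} now give (b).
\end{proof}

\begin{remark}
The polynomial $\Phi_n$ is the characteristic polynomial of the non-unitary CMV matrix $\calC(\alpha_0,\ldots,\alpha_{n-1})$; see~\cite{Simon}. So (a) is \cite[Thm.~6.1]{KK}.
\end{remark}

\end{document}
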